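\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\title{A Short Proof of the Generality of Sections of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C \subset \pp^3$ be a general curve of degree $d$ and genus $g$ with
general moduli. By a theorem of E.~Larson, $C$ meets a general quadric in
$2d$ general points, apart from six pairs $(d,g)$. Companion theorems treat
plane curves, and hyperplane sections in $\pp^3$ and $\pp^4$.

We reprove these theorems, including the description of every exceptional
section, starting from classical Brill--Noether theory. One inductive step
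serves in both $\pp^3$ and $\pp^4$, and the theorem in $\pp^4$ becomes a
corollary of the theorem in $\pp^3$.
\end{abstract}

\section{Introduction}

Given $2d$ general points on a quadric surface, one would like to know
whether they are cut out by a space curve of degree $d$ and genus $g$ with
general moduli. The question arose from the inductive approach to the Maximal
Rank Conjecture in \cite{hir} and \cite{be}. Ellingsrud and Hirschowitz
\cite{elh} and Perrin \cite{perrin} answered it in many cases by liaison.
Larson \cite{L} answered it completely, along with its analogues in $\pp^2$
and $\pp^4$.

The proof in \cite{L} relies on the interpolation theorem of Atanasov, Larson,
and Yang \cite{aly}, on a separate study of reducible curves \cite{rbn}, and on
irreducibility theorems for Hilbert schemes. Its induction leaves twenty-one
cases, which require several further constructions. For quadric sections,
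Larson later replaced some of these constructions and treated all
characteristics \cite{Lp}, keeping the same induction. In $\pp^4$, Larson and
Vogt \cite{lv} proved a stronger result, again using interpolation theorems.

The proof given here uses none of these results.

\begin{defi}
A \emph{Brill--Noether curve} (\emph{BN-curve}) is a member of a component of
$\overline{M}_g(\pp^r,d)$ that dominates $\overline{M}_g$ and generically
parametrizes nondegenerate maps from smooth curves.
\end{defi}

We take the following facts from Brill--Noether theory
\cite{acgh,gieseker,eh83,eh87}, for $r \geq 2$. Such a component exists exactly when
\[\rho(d,g,r) = (r+1)d - rg - r(r+1) \geq 0,\]
and it is then unique. Its general member $C$ is embedded if $r \geq 3$, and is
the normalization of a nodal plane curve if $r = 2$. It satisfies
\begin{equation}\label{bn}
H^1(T_{\pp^r}|_C) = 0 \quad\text{and}\quad h^1(\oo_C(1)) = \max(0,\,g-d+r).
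\end{equation}

In the following theorems of \cite{L}, the curve $C$ is a general BN-curve of
degree $d$ and genus $g$.

\begin{thm}\label{main-2}
In $\pp^2$, the curve $C$ cuts $d$ general points on a general line, and $2d$
general points on a general conic.
\end{thm}

\begin{thm}\label{main-3}
In $\pp^3$, the curve $C$ cuts $2d$ general points on a general quadric
$Q \simeq \pp^1\times\pp^1$ if and only if $(d,g)$ is not listed below.
For the listed pairs, $Z = C \cap Q$ is general among sets of the following kind.
\begin{itemize}
\item $(4,1)$: complete intersections of two $(2,2)$-curves.
\item $(5,2)$: sets of $10$ points on a $(2,2)$-curve.
\item $(6,2)$: sets of $12$ points on an irreducible $(3,3)$-curve $D$ with two
nodes, such that $\oo_D(Z)$ and $\oo_D(2,2)$ agree on the normalization of $D$.
\item $(6,4)$: complete intersections of a $(2,2)$-curve and a $(3,3)$-curve.
\item $(7,5)$: sets of $14$ points on a smooth $(3,3)$-curve $D$, such that
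$\oo_D(Z)(-2,-2)$ is effective.
\item $(8,6)$: sets of $16$ points on a $(3,3)$-curve.
\end{itemize}
\end{thm}

\begin{thm}\label{main-3-1}
In $\pp^3$, the curve $C$ cuts $d$ general points on a general plane if and only
if $(d,g) \neq (6,4)$. For $(6,4)$, it cuts $6$ general points of a conic.
\end{thm}

\begin{thm}\label{main-4}
In $\pp^4$, the curve $C$ cuts $d$ general points on a general hyperplane $H$ if
and only if $(d,g)$ is not listed below. For the listed pairs, $C \cap H$ is
general among sets of the following kind.
\begin{itemize}
\item $(8,5)$: complete intersections of three quadrics.
\item $(9,6)$: sets of $9$ points on an elliptic quartic curve.
\item $(10,7)$: sets of $10$ points on a quadric.
\end{itemize}
\end{thm}

As usual, these are statements about the normal bundle. Fix a general
hypersurface $S$ of degree $k$. At a general BN-curve, the differential of
$C \mapsto C \cap S$ is the restriction map $H^0(N_C) \to N_C|_{C \cap S}$.
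Since $H^1(N_C) = 0$ by \eqref{bn}, its cokernel is $H^1(N_C(-k))$. By generic
smoothness,
\[\delta^r_k(d,g) := h^1(N_C(-k))\]
is therefore the codimension of the locus of sections in
$\operatorname{Sym}^{kd} S$. We have $\delta^r_1 \leq \delta^r_2$, and by
semicontinuity $\delta^r_k(d,g) \leq h^1(N_X(-k))$ for every unramified BN-curve
$X$ of degree $d$ and genus $g$. In the plane, $N_C(-k) = K_C(3-k)$ has no $H^1$
for $k \leq 2$, which proves Theorem~\ref{main-2}.

We build $X$ by attaching to a smaller curve $C$ a curve $D$ lying in a
hyperplane $H$. The normal bundle of such a union is easy to control. The
difficulty is to show that the union is a BN-curve, and in \cite{L} these unions
are used only in finitely many cases. Our main observation
(Lemma~\ref{key}) is that $H^1(T_{\pp^r}|_X)$ vanishes, by linear algebra, once
we choose well \emph{which} points of $C \cap H$ to glue. This lets us attach a
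curve of degree $2r-2$ and genus $r-1$ at $r+2$ points, a step
\[(d,g) \longmapsto (d+2r-2,\ g+2r)\]
that lowers $\rho$ by $2$. Run backwards, the induction thus raises $\rho$ and
moves away from the exceptional cases.

Section~\ref{sec:normal} treats the normal bundle of $X$, and
Section~\ref{sec:bn} its restricted tangent bundle. In Section~\ref{sec:ind} the
induction reduces $\pp^4$ to $\pp^3$, and $\pp^3$ to seven pairs $(d,g)$.
These are settled in Sections~\ref{sec:cubic}--\ref{sec:large}.
The same arguments bound $\delta^r_k$ in the exceptional cases, so that
Section~\ref{sec:exc} can identify the exceptional sections by counting dimensions.

Several ingredients are adapted from \cite{L} and reproved here.
Lemma~\ref{filt} is a quantitative form of its Lemma~2.7. Several of the
attached curves occur in its Sections~7 and~8, and the divisor classes for
$(7,4)$ and $(8,5)$ in its Section~9. The degenerations of
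Section~\ref{sec:large} are modeled on its Lemmas~5.3 and~7.1, and the surfaces
that explain the exceptions are those of its Section~11. Other criteria for a
union with a curve in a hyperplane to be a BN-curve are proved, by
further degeneration, in \cite{rbn,rbn2}; an induction with such unions is used in \cite{lv}.

\subsection*{Conventions}

\begin{itemize}
\item The ground field is algebraically closed of characteristic zero.
\item Curves are connected and nodal. A curve in $\pp^r$ comes with an unramified
map to $\pp^r$, which we suppress. Thus $N_X$ is the normal bundle of the map, and
$C \cup_\Gamma D$ is glued along $\Gamma$ only. We write $T = T_{\pp^r}$, and $V$
for the space of linear forms.
\item A curve of \emph{type} $(d,g)$ has degree $d$ and arithmetic genus $g$.
In $\pp^3$ we always have $\chi(N_X(-2)) = 0$.
\end{itemize}

\section{Normal Bundles of Reducible Curves}\label{sec:normal}

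Let $X = C \cup_\Gamma D$ with $C$ and $D$ smooth. We recall the local description
of $N_X$ (cf.\ \cite{hh}). At $p \in \Gamma$, choose formal coordinates
$x,z,y_1,\dots,y_{r-2}$ in which $D$ is the $x$-axis and $C$ is the $z$-axis.
Then $X$ has ideal $(xz,y_1,\dots,y_{r-2})$, and a local section of $N_X$ is given
by its values $(u,v_1,\dots,v_{r-2})$ on these generators. The section smooths the
node when $u(p) \neq 0$. The condition $u(p) = 0$ defines both of the subsheaves
\[N_C \subset N_X|_C \quad\text{and}\quad N_D \subset N_X|_D.\]
Dually, $N_X^\vee|_D \subset N_D^\vee$ consists of the conormal fields that kill
$T_pC$ at each $p \in \Gamma$.

\begin{lm}\label{filt}
Suppose $D$ lies in a hyperplane $H$ to which $C$ is transverse. Then $N_X$ has
a filtration whose successive quotients, from the bottom, are
\[N_{D/H}(-\Gamma), \qquad N_C, \qquad \oo_D(1)(\Gamma).\]
\end{lm}
\begin{proof}
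Take $z$ to be an equation of $H$. The projection $N_D \to N_H|_D = \oo_D(1)$
induces a surjection $N_X \to \oo_D(1)(\Gamma)$, given near $p$ by $(u|_D)/x$.
Its kernel is defined by $u \in z\oo_X$. Restriction to $C$ maps this kernel onto
$N_C$, and kills exactly the sections with $u = 0$ and all $v_i \in x\oo_X$.
These form $N_{D/H}(-\Gamma)$.
\end{proof}

\section{Recognizing BN-Curves}\label{sec:bn}

For a divisor $\Gamma$ on a smooth curve $D$, the Euler sequence and Serre duality give
\begin{equation}\label{petri}
H^1(T|_D(-\Gamma))^\vee = \ker\big(V \otimes H^0(A) \to H^0(A(1))\big),
\quad\text{where } A = K_D(-1)(\Gamma).
\end{equation}
We use the following standard criterion (cf.\ \cite{sernesi}).

\begin{lm}\label{crit}
A nondegenerate curve $X$ with $H^1(T|_X) = 0$ is a BN-curve. For nondegenerate
$X$, this vanishing holds in each of the following cases:
\begin{enumerate}
\item $H^1(\oo_X(1)) = 0$;
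\item $X$ is smooth and $h^1(\oo_X(1)) = 1$;
\item $X = Y \cup_\Delta B$ with $H^1(T|_Y) = H^1(T|_B(-\Delta)) = 0$.
\end{enumerate}
\end{lm}
\begin{proof}
The obstructions to extending the map along a deformation of its source lie in
$H^1(T|_X)$. So the map extends to a general smooth curve, and it stays
nondegenerate. The three cases follow respectively from the Euler sequence, from
\eqref{petri} with $\Gamma = 0$, and from
$0 \to T|_B(-\Delta) \to T|_X \to T|_Y \to 0$.
\end{proof}

The next lemma is a special case of the main theorem of \cite{tan}, but it has a
short direct proof.

\begin{lm}\label{points}
Let $D$ be a general BN-curve of type $(e,\gamma)$ in $\pp^s$, and let $\Gamma$ be
a divisor of degree $n$ whose class is general. Then
$H^1(T_{\pp^s}|_D(-\Gamma)) = 0$ provided that
\begin{equation}\label{numD}
n \leq e+1-\gamma, \qquad\text{or}\qquad
e = \gamma+s \ \text{ and } \ s(n-s-2) \leq \gamma.
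\end{equation}
\end{lm}
\begin{proof}
The line bundle $A$ in \eqref{petri} is general of degree $\gamma+b$, where
$b = n+\gamma-e-2$. If $b < 0$, it has no sections and we are done. Otherwise
$e = \gamma+s$ and $sb \leq \gamma$, and we must show that
\[\mu \colon H^0(L) \otimes H^0(A) \to H^0(L \otimes A)\]
is injective for general $L$ and $A$ of degrees $\gamma+s$ and $\gamma+b$.
By semicontinuity, one example on a nodal curve with $H^1(L) = H^1(A) = 0$ suffices.

Start from $\oo(s)$ and $\oo(b)$ on $\pp^1$, where $\dim\ker\mu = sb$.
Attach a new $\pp^1$ at two smooth points $x,y$, and extend both bundles by
$\oo(1)$. This raises the genus and both degrees by one and does not change the
cohomology of $L$ or $A$. So the new kernel lies in the old one. Given
$\beta \neq 0$ in the old kernel, viewed as a section of $L \boxtimes A$, choose
$x,y$ with $\beta(x,y) \neq 0$. In coordinates $t_0,t_1$ vanishing at the two new
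nodes, the restriction of $\mu(\beta)$ to the new component is
\[\big(\lambda\,\beta(x,y) + \lambda'\,\beta(y,x)\big)\,t_0t_1,\]
where $\lambda,\lambda'$ are the gluing constants of the two bundles. For general
gluing this is nonzero. Each step therefore shrinks a nonzero kernel, and after
$\gamma \geq sb$ steps the kernel is zero.
\end{proof}

\begin{lm}\label{key}
Let $C$ be a smooth curve of degree $d$ in $\pp^r$, transverse to a hyperplane
$H$, with $H^1(T|_C) = 0$. Suppose that
\[1 \leq n \leq d - r\cdot h^1(\oo_C(1)).\]
Then some set $\Gamma \subseteq C \cap H$ of $n$ points has the following
property. For every smooth curve $D$ in $H$ through $\Gamma$ with
$H^1(\oo_D(1)) = H^1(T_H|_D(-\Gamma)) = 0$, the union $X = C \cup_\Gamma D$
satisfies $H^1(T|_X) = 0$.
\end{lm}
\begin{proof}
Write $H = \{x_0 = 0\}$. The derivations
$\partial/\partial x_1,\dots,\partial/\partial x_r$ embed $\oo(1)^r$ in $T$ with
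cokernel $N_H$. On $C$ this gives
\[0 \to \oo_C(1)^r \to T|_C \to \bigoplus_{p \in C \cap H} N_H|_p \to 0.\]
As $H^1(T|_C) = 0$, the images of the $d$ lines $N_H|_p$ span $H^1(\oo_C(1))^r$.
Some $r\cdot h^1(\oo_C(1))$ of them already span it; choose $\Gamma$ among the
other points. Let $T_\Gamma \subset T|_C$ be the sheaf of vector fields tangent to
$H$ along $\Gamma$. It is an extension of $\bigoplus_{p \notin \Gamma} N_H|_p$ by
$\oo_C(1)^r$, so $H^1(T_\Gamma) = 0$.

The kernel of the surjection $T|_X \to N_H|_D = \oo_D(1)$ restricts onto
$T_\Gamma$, with kernel $T_H|_D(-\Gamma)$. Thus $T|_X$ is filtered by three sheaves
with no $H^1$.
\end{proof}

\section{The Induction}\label{sec:ind}

\begin{prop}\label{step}
Let $H \subset \pp^r$ be a hyperplane, with $r \geq 3$. Let $C$, of type $(d',g')$, be
either a general BN-curve with $H^1(N_C(-1)) = 0$ or a general rational curve
(possibly degenerate). Let $e \geq \gamma+r-1$ and $n \geq \max(\gamma,1)$ satisfy
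\eqref{numD} with $s = r-1$. Assume that
\[n \leq d', \qquad\text{and that}\qquad n \leq \rho(d',g',r)+r \ \text{ if } g' > 0.\]
Then, for $D$ a general BN-curve of type $(e,\gamma)$ in $H$ and $\Gamma$ a set of
$n$ general points of $D$,
\[\delta^r_k(d'+e,\ g'+\gamma+n-1) \leq
h^1(N_C(-k)) + h^1(N_{D/H}(-k)(-\Gamma)) + h^1(\oo_D(1-k)(\Gamma)).\]
\end{prop}
\begin{proof}
If $C$ is rational, then $T(-1)|_C$ is globally generated and has no $H^1$.
So in both cases $H^1(T|_C) = H^1(N_C(-1)) = 0$, and $C \cap H$ is a general set of
points. If $h^1(\oo_C(1)) \neq 0$, then \eqref{bn} gives
$d' - r\cdot h^1(\oo_C(1)) = \rho(d',g',r)+r$. Hence Lemma~\ref{key} applies. The
set $\Gamma$ it provides is general in $H$, like every subset of $C \cap H$.

Since $n \geq \gamma$, a set of $n$ general points on $D$ has general class.
By Lemma~\ref{points}, a general pointed curve $(D,\Gamma)$ has
$H^1(T_H|_D(-\Gamma)) = 0$, so its marked points move freely in $H$. We may
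therefore take it to pass through our set $\Gamma$. Also $H^1(\oo_D(1)) = 0$.
The union $C \cup_\Gamma D$ is nondegenerate, so it is a BN-curve by
Lemmas~\ref{key} and~\ref{crit}. Now apply Lemma~\ref{filt}.
\end{proof}

For $r = 3$ and $k = 2$, the last two terms involve $K_D(1)(-\Gamma)$ and its Serre
dual $\oo_D(-1)(\Gamma)$. These are general line bundles, so
\begin{equation}\label{step3}
\delta^3_2(d'+e,\ g'+\gamma+n-1) \leq \delta^3_2(d',g') + |n-(e+\gamma-1)|.
\end{equation}
For example, attaching a plane cubic of genus $1$ to a twisted cubic at two points gives
\begin{equation}\label{62}
\delta^3_2(6,2) \leq \delta^3_2(3,0)+1 \quad\text{and}\quad \delta^3_1(6,2) = 0.
\end{equation}
The second statement holds because $\oo_D(2)(-\Gamma)$ and $\oo_D(\Gamma)$ have
positive degree.

\begin{cor}\label{seven}
To show that $\delta^3_2(d,g) = 0$ outside the six pairs of Theorem~\ref{main-3},
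it is enough to treat
\[(3,0),\ (4,0),\ (5,1), \qquad (7,4),\ (8,5), \qquad (9,8),\ (10,8),\ (12,12).\]
In doing so, one may assume the result in lower degree.
\end{cor}
\begin{proof}
We use induction on $d$, applying \eqref{step3} with the data below. Every row has
$n = e+\gamma-1 \leq d'$ and satisfies \eqref{numD}.
\[\begin{array}{ll|c|c|c}
\multicolumn{2}{c|}{(d,g)} & (d',g') & (e,\gamma) & n \\ \hline
g \leq 2, & d \geq g+5 & (d-g-2,\,0) & (g+2,\,0) & g+1 \\
g = 3, & d \geq 6 & (d-3,\,0) & (3,1) & 3 \\
g = 4,5, & d \geq g+4 & (d-4,\,g-4) & (4,1) & 4 \\
g \geq 6, & d \geq 9 & (d-4,\,g-6) & (4,2) & 5
\end{array}\]
In the third row $\rho(d',g',3) \geq 4$, and in the last row
$\rho(d',g',3) = \rho(d,g,3)+2 \geq 2$. So $n \leq \rho(d',g',3)+3$, as required.
The pair $(d',g')$ can be exceptional only in the last row. It is then $(5,2)$,
$(6,2)$, or $(8,6)$, since the other three have $\rho < 2$. These account for the
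last three pairs in the statement. The pairs with $\rho \geq 0$ that lie in no row
are the first five, together with the six exceptions.
\end{proof}

For $r = 4$ and $k = 1$, we have $H^1(\oo_D(\Gamma)) = 0$ since $n \geq \gamma$.
Proposition~\ref{step} then reads
\begin{equation}\label{step4}
\delta^4_1(d'+e,\ g'+\gamma+n-1) \leq h^1(N_{D/H}(-1)(-\Gamma)).
\end{equation}

\begin{cor}\label{four}
Suppose $\delta^3_2(6,3) = \delta^3_2(9,6) = 0$. Then $\delta^4_1(d,g) = 0$ outside
the three pairs of Theorem~\ref{main-4}. Moreover $\delta^4_1(9,6) \leq 2$ and
$\delta^4_1(10,7) \leq 1$.
\end{cor}
\begin{proof}
If $D$ has type $(6,3)$ or $(9,6)$ and $n \leq e$, the right side of \eqref{step4}
vanishes, as one sees by specializing $\Gamma$ into a plane section of $D$.
If $D$ has type $(4,1)$, then $N_{D/H} = \oo_D(2)^2$ and the right side is
$2\max(0,n-4)$. Rational curves have $H^1(N_C(-1)) = 0$. For $g \geq 1$, we use
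induction with the data below.
\[\begin{array}{l|c|c|c}
\multicolumn{1}{c|}{(d,g)} & (d',g') & (e,\gamma) & n \\ \hline
1 \leq g \leq 4,\ \ d \geq g+4 & (d-4,\,0) & (4,1) & g \\
5 \leq g \leq 8,\ \ d \geq g+4 & (d-6,\,0) & (6,3) & g-2 \\
(11,8) & (5,1) & (6,3) & 5 \\
g \geq 9,\ \ (d,g) \neq (16,15) & (d-6,\,g-8) & (6,3) & 6 \\
(16,15) & (7,3) & (9,6) & 7
\end{array}\]
The rows cover all nonexceptional pairs with $g \geq 1$ and $\rho \geq 0$. In the
fourth row, $d' \geq 6$ and $\rho(d',g',4) = \rho(d,g,4)+2 \geq 2$. The only
exceptional pair with $\rho \geq 2$ is $(10,7)$, which is why $(16,15)$ has its own
row. The other numerical hypotheses of Proposition~\ref{step} can be read off the table.

For the last two bounds, take $(d',g') = (5,1)$ and $n = 5$. A curve $D$ of type
$(4,1)$ gives $\delta^4_1(9,6) \leq 2$. A general $D$ of type $(5,2)$ lies on a smooth
quadric, so $N_{D/H}(-1)(-\Gamma)$ is an extension of $\oo_D(1)(-\Gamma)$ by
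$K_D(1)(-\Gamma)$. These are general line bundles of degrees $0$ and $2$ in genus
$2$, so $\delta^4_1(10,7) \leq 1$.
\end{proof}

\section{Curves on a Cubic Surface}\label{sec:cubic}

In this section one formula settles $(7,4)$ and $(8,5)$, and gives the bounds we need
for four exceptional pairs. It rests on the relation between the normal bundle
sequence of a curve on a surface and the class of that curve, which goes back to
\cite{gh,egps}. Let $S \subset \pp^3$ be a smooth cubic surface with hyperplane class
$H$, and let $L_1,L_2 \subset S$ be skew lines.

\begin{lm}\label{form}
Let $C \subset S$ be a smooth nondegenerate curve of class $aH+b_1L_1+b_2L_2$ with
$h^0(\oo_C(1)) = 4$. Then
\[h^1(N_C(-2)) = h^1(\oo_C(1)) + 2\cdot\#\{i : b_i = 0\}.\]
If $(b_1,b_2) \neq (0,0)$ and $H^1(\oo_C(2)) = 0$, then $H^1(N_C(-1)) = 0$.
\end{lm}
\begin{proof}
Since $K_S = \oo_S(-1)$, every smooth curve $C \subset S$ has an exact sequence
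\begin{equation}\label{ncs}
0 \to K_C \to N_C(-1) \to \oo_C(2) \to 0.
\end{equation}
Let $q_C(\ell,\ell') \in H^1(K_C)$ be the coboundary of $\ell\ell'$. Through the trace,
$q_C$ is a symmetric bilinear form on $V$. The sequence \eqref{ncs} is a quotient of
\[0 \to T_S(-1) = \Omega_S \to T|_S(-1) \to \oo_S(2) \to 0,\]
the map $\Omega_S \to K_C$ being restriction of forms. If $\partial$ is the
coboundary of the latter sequence, then $q_C(\ell,\ell')$ is the cup product of
$\partial(\ell\ell') \in H^1(\Omega_S)$ with the class of $C$.
Hence $q_C$ depends linearly on this class.

Now twist \eqref{ncs} by $-1$. Its coboundary
$H^0(\oo_C(1)) \to H^1(K_C(-1)) = H^0(\oo_C(1))^\vee$ is a bilinear form that pulls
back to $q_C$ on $V$. So whenever $V \to H^0(\oo_C(1))$ is onto,
\begin{equation}\label{rank}
h^1(N_C(-2)) = h^1(\oo_C(1)) + h^0(\oo_C(1)) - \operatorname{rank} q_C.
\end{equation}
For a plane section, \eqref{ncs} splits, so $q_H = 0$. For a line,
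$N_{L_i}(-2) = \oo(-1)^2$. By \eqref{rank}, $q_{L_i}$ is then pulled back from a
nondegenerate form on $H^0(\oo_{L_i}(1))$. As the lines are skew,
$V = H^0(\oo_{L_1}(1)) \oplus H^0(\oo_{L_2}(1))$. Therefore
$q_C = b_1q_{L_1}+b_2q_{L_2}$ has rank $2\cdot\#\{i : b_i \neq 0\}$, which proves the
formula. The last assertion follows from \eqref{ncs}, since $q_C \neq 0$.
\end{proof}

\begin{cor}\label{table}
The following bounds hold, and $\delta^3_1(d,g) = 0$ in every row.
\[\begin{array}{c|l|c|c}
(d,g) & \multicolumn{1}{c|}{\text{class of } C} & h^1(\oo_C(1)) & \delta^3_2(d,g) \leq \\ \hline
(7,4) & 3H-L_1-L_2 & 0 & 0 \\
(8,5) & 3H+L_1-2L_2 & 0 & 0 \\
(4,1) & H+L_1 & 0 & 2 \\
(5,2) & 2H-L_1 & 0 & 2 \\
(7,5) & 2H+L_1 & 1 & 3 \\
(8,6) & 2H+L_1+L_2 & 1 & 1
\end{array}\]
\end{cor}
\begin{proof}
The classes $H$ and $H \pm L_i$ are basepoint-free: $H-L_i$ is a pencil of conics, and
$H+L_i$ is the anticanonical class of the quartic Del Pezzo surface obtained by
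contracting $L_i$. Each listed class is a sum of these and has positive square. So it
contains a smooth connected curve $C$, whose type is given by adjunction.

Since $\oo_S(-2)$ has no $H^0$ or $H^1$, we have
$h^1(\oo_C(1)) = h^0(K_C(-1)) = h^0(\oo_S(C-2H))$. This gives the third column.
(In the first row, no plane contains both lines. In the second,
$(C-2H)\cdot(H-L_2) = -1$.) Riemann--Roch now gives $h^0(\oo_C(1)) = 4$ in every row,
and $H^1(\oo_C(2)) = 0$ because $d \geq g$. Finally $C$ is nondegenerate because
$d > 3$, so it is a BN-curve by Lemma~\ref{crit}. Apply Lemma~\ref{form}.
\end{proof}

\section{\boldmath Curves of Genus $0$ and $1$}\label{sec:small}

The following cases are classical; for elliptic quintics see \cite{el}. We prove
them together, using the description of conormal fields familiar from Gaussian maps \cite{wahl}.

\begin{lm}\label{small}
A smooth nondegenerate curve $C \subset \pp^3$ of type $(3,0)$, $(4,0)$, or $(5,1)$
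has $H^1(N_C(-2)) = 0$.
\end{lm}
\begin{proof}
The fiber of $N_C^\vee(1) \subset V \otimes \oo_C$ at $p$ consists of the linear forms
vanishing on $2p$. So $H^1(N_C(-2))^\vee = H^0(N_C^\vee \otimes K_C(2))$ is the space of
$\beta \in V \otimes H^0(K_C(1))$ that vanish doubly along the diagonal of $C \times C$.
Suppose $\beta \neq 0$.

If $C$ is rational of degree $d$, then $\beta(x,y)$ is a form of bidegree $(d,d-2)$
divisible by $(x-y)^2$. This is impossible for $d = 3$. For $d = 4$ we get
$\beta = (x-y)^2q(x)$ with $q$ quadratic, so $V$ contains $q$, $xq$, and $x^2q$.
Then three independent linear forms vanish on a divisor of degree $2$, although $C$
is embedded.

If $C$ is an elliptic quintic, then $K_C(1) = \oo_C(1)$. The section
$\beta(x,y)-\beta(y,x)$ is antisymmetric, so it vanishes triply along the diagonal.
On each curve $x+y = c$, it is a section of a line bundle of degree $10$ with
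$3\cdot 4$ zeros, and therefore vanishes. Hence $\beta$ is symmetric. It thus lies in
$V \otimes V$ and defines a quadric containing $C$. But a smooth quintic on an
irreducible quadric has genus $0$ or $2$.
\end{proof}

\section{\boldmath Curves of Genus $8$ and $12$}\label{sec:large}

\begin{lm}
We have $\delta^3_2(9,8) = \delta^3_2(10,8) = 0$.
\end{lm}
\begin{proof}
Let $C \subset \pp^3$ be a general rational curve of degree $3$ or $4$, and let
$\Gamma$ be five general points of $C$. A general quadric $G$ and cubic $F$ through
$\Gamma$ cut out a smooth canonical curve $D$, with $G$ transverse to $C$ along
$\Gamma$. Then $X = C \cup_\Gamma D$ has the required type. The bundle $T(-1)|_C$ is
globally generated, and has no trivial summand since $C$ is nondegenerate. So the
summands of $T|_C$ have degree at least $4$, and $H^1(T|_C(-\Gamma)) = 0$.
By Lemma~\ref{crit}, $X$ is a BN-curve.

Cubics surject onto $H^0(\oo_C(3))$, because $C$ has bidegree $(1,2)$ or $(1,3)$ on a
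smooth quadric. Hence the five derivatives of $F|_C$ at $\Gamma$ can be prescribed
freely. As $\Gamma$ spans $\pp^3$, the four-dimensional space $G\cdot V$ injects into
the five-dimensional space of such derivatives, and the general $F$ maps outside its
image. So no cubic containing $D$ is tangent to $C$ at all points of $\Gamma$.

These cubics make up $H^0(N_D^\vee(3)) = H^0(\oo_D(1) \oplus \oo_D)$. Writing
$E = N_X|_D(-2)$, we have therefore shown that $H^0(E^\vee(1)) = 0$. Since
$K_D = \oo_D(1)$ and $\det E = \oo_D(1)(\Gamma)$, this says both that
\[H^1(E) = 0 \quad\text{and that}\quad H^0(E(-\Gamma)) = 0.\]
The first gives $h^0(E) = \chi(E) = 5 = h^0(N_D(-2))$. So a section $\sigma$ of
$N_X(-2)$ restricts on $D$ to a section of $N_D(-2)$. By Section~\ref{sec:normal}, it
then restricts on $C$ to a section of $N_C(-2)$, which is zero by Lemma~\ref{small}.
Thus $\sigma \in H^0(E(-\Gamma)) = 0$.
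\end{proof}

\begin{lm}
If $\delta^3_2(8,4) = 0$, then $\delta^3_2(12,12) = 0$.
\end{lm}
\begin{proof}
Let $C$ be a general BN-curve of type $(8,4)$, let $\Gamma$ be six points of its section
by a plane $H$, and let $D \subset H$ be any smooth quartic through $\Gamma$.
The set $C \cap H$ is general, so $\Gamma$ lies on no conic. Hence
$N_{D/H}(-2)(-\Gamma) = \oo_D(2)(-\Gamma)$, of degree $2$ in genus $3$, has no
cohomology. Neither does its Serre dual $\oo_D(-1)(\Gamma)$. Lemma~\ref{filt} gives
$H^1(N_{C \cup D}(-2)) = 0$.

It remains to find one such union that is a BN-curve. Lemma~\ref{key} does not apply,
because $D$ is special, so we degenerate $C$. Let $B$ be a general BN-curve of type
$(6,3)$, and write $B \cap H = \{p_1,\dots,p_4,u,v\}$. Let $R$ be a general conic through
two general points $x,y \in B$, and write $R \cap H = \{p_5,p_6\}$. No three $p_i$ are
collinear, so they impose independent conditions on quartics and lie on a smooth
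quartic $D \subset H$. Put
\[Y = D \cup_{\{p_5,p_6\}} R, \qquad \Delta = \{p_1,\dots,p_4,x,y\}, \qquad
X = Y \cup_\Delta B.\]
The curve $B \cup_{\{x,y\}} R$ has type $(8,4)$ and is nonspecial, so it deforms to a
general BN-curve. The points $p_i$ and the quartic follow this deformation. Thus $X$
is a limit of unions as in the first paragraph. It suffices to show that $X$ is a
BN-curve and lies on only one component of $\overline{M}_{12}(\pp^3,12)$.

The class $\oo_B(\Delta) = \oo_B(1)(x+y-u-v)$ is general, so $H^1(T|_B(-\Delta)) = 0$
by Lemma~\ref{points}. By Lemma~\ref{filt}, $N_Y$ is filtered by
$\oo_D(4)(-p_5-p_6)$, $N_R$, and $K_D(p_5+p_6)$. Hence $H^1(N_Y) = 0$, and a
differential with poles at $p_5$ and $p_6$ lifts to a section of $N_Y$ smoothing both
nodes. So $Y$ deforms to a smooth curve of type $(6,4)$, necessarily canonical.
As $H^1(T|_B(-\Delta)) = 0$, the map from $B$ can follow the points $\Delta$ during this
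deformation. The resulting unions are BN-curves by Lemma~\ref{crit}, and therefore so is $X$.

Finally, the maps $T|_B(-\Delta) \to N_X|_B(-\Delta)$ and $N_Y \to N_X|_Y$ are
generically surjective, so their targets have no $H^1$. Hence $H^1(N_X) = 0$, and the
space of maps is smooth at $X$.
\end{proof}

All seven pairs of Corollary~\ref{seven} are now settled. So $\delta^3_2$ vanishes
outside the six exceptions, and Corollary~\ref{four} applies. Combining
$\delta^3_1 \leq \delta^3_2$ with \eqref{62} and Corollary~\ref{table}, we also obtain
$\delta^3_1(d,g) = 0$ for $(d,g) \neq (6,4)$. This proves the generality assertions
of all the theorems.

\section{The Exceptional Sections}\label{sec:exc}

\subsection{Complete Intersections}

General BN-curves of types $(4,1)$ and $(6,4)$ in $\pp^3$, and $(8,5)$ in $\pp^4$, are
general complete intersections of multidegrees $(2,2)$, $(2,3)$, and $(2,2,2)$.
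Their equations restrict to general equations on $Q$ or $H$. This gives the stated
descriptions, since any six points of a smooth conic are cut out by a cubic. In each
case the section lies on more quadrics than a general set of the same size, so it is
not general.

\subsection{The Remaining Six Cases}

Let $\Sigma$ be the closure of the locus of sections. Our bounds on its codimension,
from \eqref{62} and Corollaries~\ref{four} and~\ref{table}, give the following.
\[\begin{array}{c|cccc|cc}
 & \multicolumn{4}{c|}{Q \subset \pp^3} & \multicolumn{2}{c}{H \subset \pp^4} \\
(d,g) & (5,2) & (6,2) & (7,5) & (8,6) & (9,6) & (10,7) \\ \hline
\text{dimension of all sets of points} & 20 & 24 & 28 & 32 & 27 & 30 \\
\dim\Sigma \geq & 18 & 23 & 25 & 31 & 25 & 29
\end{array}\]
Let $\Sigma'$ be the closure of the family described in the theorem. We check that
$\Sigma \subseteq \Sigma'$, and that $\Sigma'$ is irreducible of dimension at most the
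number in the last row. Then $\Sigma = \Sigma'$, and the section is not general.

\paragraph{\boldmath The cases $(5,2)$, $(8,6)$, $(9,6)$, and $(10,7)$.}
By Riemann--Roch, $C$ lies respectively on a quadric, a cubic, a pencil of quadrics, and a
quadric. None of these contains $Q$ or $H$, as $C$ is nondegenerate and not contained in $Q$.
For $(9,6)$, the nine points are in linear general position and so lie on no reducible
quadric; the restricted pencil therefore cuts out a curve. In each case, sets of points
on such a curve or surface are parametrized by a fiber power of a flat family with
irreducible base and irreducible general fiber. This is irreducible, of dimension
$8+10$, $15+16$, $16+9$, and $9+20$ respectively.

\paragraph{\boldmath The case $(7,5)$.}
Let $Z$ be $14$ points on a smooth $(3,3)$-curve $D$. Since $K_D = \oo_D(1)$,
Riemann--Roch gives
\[h^0(\oo_D(Z)(-2)) = h^0(\oo_D(3)(-Z)) - 1 = h^0(\mathcal{I}_{Z/Q}(3)) - 2.\]
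So $\oo_D(Z)(-2)$ is effective exactly when $Z$ lies on a net of $(3,3)$-curves, a
condition independent of $D$. The pairs $(D,Z)$ with $\oo_D(Z)(-2)$ effective form an
irreducible family of dimension $15+2+10$, in which each $Z$ occurs with at least a
two-dimensional family of curves $D$. Thus $\Sigma'$ is irreducible of dimension at most $25$.

Every smooth curve of type $(7,5)$ lies on at least $20-17 = 3$ independent cubics.
The curve in Corollary~\ref{table} lies on exactly $1+h^0(\oo_S(H-L_1)) = 3$, so its
cubics deform with it. Hence the general $C$ lies on a net of cubics with a smooth
member. Restricting this net to a general $Q$ gives $\Sigma \subseteq \Sigma'$.

\paragraph{\boldmath The case $(6,2)$.}
Here $C$ is a general projection of a sextic $\tilde{C} \subset \pp^4$. The lines spanned
by the hyperelliptic pairs of $\tilde{C}$ sweep out a smooth cubic scroll $S$. As
$\tilde{C}$ has degree $6$ and meets each ruling twice, it lies in $|\oo_S(2)|$.
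The projection $\pi \colon S \to \pp^3$ is finite, and birational onto a cubic surface.
For general $Q$, the curve $\tilde{D} = \pi^{-1}(Q)$ is another smooth member of
$|\oo_S(2)|$. It has genus $2$ and maps birationally onto the $(3,3)$-curve
$\pi(S) \cap Q$. The section $C \cap Q$ is the image of the divisor
$\tilde{C} \cap \tilde{D} \in |\oo_{\tilde{D}}(2)|$.

The section is thus determined by a curve of genus $2$, two maps of degree $3$ to
$\pp^1$, and a divisor in the resulting system $|\oo(2,2)|$. Such data form an
irreducible family of dimension $3+5+5+10 = 23$. This family includes the normalizations
of all irreducible two-nodal $(3,3)$-curves, and these form an open subset. So its image
is dense in $\Sigma'$, and $\Sigma \subseteq \Sigma'$.

\medskip

This completes the proof of Theorems~\ref{main-3}, \ref{main-3-1}, and~\ref{main-4}.

\begin{thebibliography}{99}

\bibitem{acgh} E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris,
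\emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem{aly} A.~Atanasov, E.~Larson, and D.~Yang,
Interpolation for normal bundles of general curves, arXiv:1509.01724.

\bibitem{be} E.~Ballico and Ph.~Ellia,
The maximal rank conjecture for nonspecial curves in $\pp^3$,
\emph{Invent. Math.} 79 (1985).

\bibitem{eh83} D.~Eisenbud and J.~Harris,
Divisors on general curves and cuspidal rational curves,
\emph{Invent. Math.} 74 (1983).

\bibitem{eh87} D.~Eisenbud and J.~Harris,
Irreducibility and monodromy of some families of linear series,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 20 (1987).

\bibitem{egps} G.~Ellingsrud, L.~Gruson, C.~Peskine, and S.~A.~Str{\o}mme,
On the normal bundle of curves on smooth projective surfaces,
\emph{Invent. Math.} 80 (1985).

\bibitem{elh} G.~Ellingsrud and A.~Hirschowitz,
Sur le fibr\'e normal des courbes gauches,
\emph{C. R. Acad. Sci. Paris} 299 (1984).

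\bibitem{el} G.~Ellingsrud and D.~Laksov,
The normal bundle of elliptic space curves of degree $5$,
in \emph{18th Scandinavian Congress of Mathematicians}, Birkh\"auser, 1981.

\bibitem{gieseker} D.~Gieseker,
Stable curves and special divisors: Petri's conjecture,
\emph{Invent. Math.} 66 (1982).

\bibitem{gh} P.~Griffiths and J.~Harris,
Infinitesimal variations of Hodge structure (II),
\emph{Compositio Math.} 50 (1983).

\bibitem{hh} R.~Hartshorne and A.~Hirschowitz,
Smoothing algebraic space curves, in \emph{Lecture Notes in Math.} 1124, Springer, 1985.

\bibitem{hir} A.~Hirschowitz,
Sur la postulation g\'en\'erique des courbes rationnelles,
\emph{Acta Math.} 146 (1981).

\bibitem{L} E.~Larson, The generality of a section of a curve, arXiv:1605.06185.

\bibitem{tan} E.~Larson,
Interpolation for restricted tangent bundles of general curves, arXiv:1511.04480.

\bibitem{rbn} E.~Larson, Constructing reducible Brill--Noether curves, arXiv:1603.02301.

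\bibitem{rbn2} E.~Larson, Constructing reducible Brill--Noether curves II, arXiv:1711.02752.

\bibitem{Lp} E.~Larson,
On the cohomology of $N_C(-2)$ in positive characteristic, arXiv:2308.13756.

\bibitem{lv} E.~Larson and I.~Vogt,
Interpolation for Brill--Noether curves in $\pp^4$, arXiv:1708.00028.

\bibitem{perrin} D.~Perrin,
Courbes passant par $m$ points g\'en\'eraux de $\pp^3$,
\emph{M\'em. Soc. Math. France} 28--29 (1987).

\bibitem{sernesi} E.~Sernesi,
On the existence of certain families of curves, \emph{Invent. Math.} 75 (1984).

\bibitem{wahl} J.~Wahl,
Gaussian maps on algebraic curves, \emph{J. Differential Geom.} 32 (1990).

\end{thebibliography}

\end{document}
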